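\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathsf d}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

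\begin{document}

\title{Rigidity of distributions modelled on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58A30, 17B70, 53C17, 22E25}
\keywords{Carnot group, Tanaka prolongation, pseudo $H$-type algebra, constant symbol,
finite determination, Darboux theorem}

\begin{abstract}
The rank one criterion decides whether a Carnot group has a finite-dimensional algebra of
symmetries. We give a companion criterion, valid in every step, under which the distributions
modelled on the group depend on finitely many constants. They are then real analytic and
determined by a finite jet at one point. The criterion is necessary and sufficient at the
infinitesimal level. A rigid pseudo $H$-type algebra satisfies it exactly when its center has
dimension at least $5$, although non-flat distributions of $H$-type exist in arbitrarily large
corank. We also prove a Darboux theorem: for a generic 2-step algebra of bi-dimensions $(m,n)$,
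with $m\ge4$ and $n\ge 2m+16$ even, every distribution with this symbol is flat.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Since the work of N.~Tanaka~\cite{T}, a bracket generating distribution has been studied through
its symbol, a graded nilpotent Lie algebra $\n$ attached to each point. The Carnot group of $\n$
is the flat model, and $\n$ is called rigid if this model has a finite-dimensional symmetry
algebra. Rigidity is equivalent to the absence of complex elements of rank at most one in the
first layer~\cite{T,DR,OW}. Godoy Molina, Kruglikov, Markina and Vasil'ev~\cite{GKMV} used this
to show that pseudo $H$-type algebras and generic 2-step algebras are rigid once the center has
dimension $m\ge3$. See~\cite{Pa} for the origin of the generic statement and~\cite{Kr} for recent
results in higher step.

These theorems bound the symmetries of every distribution with symbol $\n$. They leave open how
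many such distributions there are. For the Heisenberg algebra there is only one germ, by
Darboux's theorem. Quaternionic contact structures depend on arbitrary functions, whereas
octonionic contact structures are again flat~\cite{Bi}. For nilradicals of parabolic subalgebras,
Kostant's theorem tells when the curvature has to vanish~\cite{Y}. For a general symbol the theory
of Tanaka and Morimoto~\cite{T,Mo} produces the curvature, but does not tell how freely it can
vary. In the case of Kaplan's $H$-type algebras~\cite{Ka}, the classification results known to us
assume a Riemannian foliation with a parallel Clifford structure~\cite{BGMR,MS}.

The aim of the present paper is to answer this question by a test of the same kind as the rank
one criterion. That criterion says that a graded derivation of $\n^\C$ is determined by its
restriction to any graded ideal of codimension one. We show that if, in addition, every graded
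derivation of such an ideal into $\n^\C$ \emph{extends} to $\n^\C$, then each smooth distribution
with symbol $\n$ is real analytic in suitable coordinates and is determined by finitely many
constants (Theorem~\ref{th:main}). This extension property is equivalent to the
finite-dimensionality of the space of infinitesimal moduli (Theorem~\ref{th:inf}).

For the two classes considered in~\cite{GKMV} we obtain sharp thresholds in $m$. All pseudo
$H$-type algebras with $m\ge5$ pass the test, and those with $m=3,4$ fail it
(Theorem~\ref{th:H}). Thus from corank five on there is no $H$-type geometry with functional
parameters. No metric, foliation or curvature assumption is involved. Generic 2-step algebras with
many generators pass the test for $m\ge4$ (Theorem~\ref{th:gen}), and no rigid algebra with $m=3$
does. If moreover the number of generators is even, a generic Carnot group with $m\ge4$ is
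locally the only manifold all of whose symbols are the given one (Theorem~\ref{th:Darboux}). For
special symbols this is far from true, even up to quasiconformal maps~\cite{LOW}.

We do not list the members of the finite-dimensional families in the $H$-type case. We also do
not know whether the failure of the test always produces actual, rather than infinitesimal,
moduli of arbitrarily high order. We prove this when it is caused by a real element of rank two.

Section~\ref{sec:setup} contains the definitions. The linear problem is solved in
Section~\ref{sec:inf} and the nonlinear one in Section~\ref{sec:main}. Section~\ref{sec:two}
treats elements of rank two. Pseudo $H$-type algebras and generic algebras are the subjects of
Sections~\ref{sec:H} and~\ref{sec:gen}.

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Distributions of type $\n$ and the Witt condition}\label{sec:setup}

Let $\n=\n_{-s}\oplus\dots\oplus\n_{-1}$ be a real graded Lie algebra generated by $\n_{-1}$, let
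$N$ be its simply connected group, and let $\n_0$ be the algebra of its derivations of degree
zero. By~\cite{T}, the Tanaka prolongation $\hat\n=\n\oplus\n_0\oplus\n_1\oplus\cdots$ is the
algebra of polynomial vector fields on $N$ preserving the left-invariant distribution $\n_{-1}$.
The algebra $\n$ is \emph{rigid} if $\dim\hat\n<\infty$.

\begin{definition}
A smooth bracket generating distribution $D\subset TM$ is of type $\n$ if its weak derived flag
has constant ranks and its symbol at every point is isomorphic to $\n$. It is flat if it is
locally equivalent to $(N,\n_{-1})$. The algebra $\n$ is finitely determined if there is $k$ such
that any two germs of type $\n$ with the same $k$-jet are equivalent.
\end{definition}

We extend a non-zero $\xi\in(\n_{-1}^\C)^*$ by zero to the other layers, and we also regard it as
a linear function on $N$. Its kernel $\n_\xi\subset\n^\C$ is an ideal. Let
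\[
\rho_\xi\colon\n_0^\C\to\Der_0(\n_\xi,\n^\C)
\]
be the restriction map to the space of degree zero derivations of $\n_\xi$ into $\n^\C$. Its
kernel consists of the maps $\xi\otimes a$ with $a\in\n_{-1}^\C$ and $[a,\n_\xi]=0$. Hence the rank
one criterion~\cite{T,DR,OW} reads: \emph{$\n$ is rigid if and only if all the maps $\rho_\xi$ are
injective.}

\begin{definition}
The algebra $\n$ satisfies the Witt condition {\rm(W)} if all the maps $\rho_\xi$ are surjective.
\end{definition}

The name is suggested by Witt's extension theorem for bilinear forms. Note that the restriction
to $\n_\xi$ of a linear map $\e_0$ of degree zero lies in the image of $\rho_\xi$ exactly when
\begin{equation}\label{eq:ext}
\e_0\in\n_0^\C+\xi\otimes\n_{-1}^\C .
\end{equation}

A coframe $\theta\colon TM\to\n$ is called \emph{adapted} if
\begin{equation}\label{eq:str}
\bigl(d\theta+\tfrac12[\theta,\theta]\bigr)(u,v)=\tau(\theta u,\theta v),
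\end{equation}
where $\tau$ takes values in the part of $\Lambda^2\n^*\otimes\n$ of positive degree. A
distribution is of type $\n$ if and only if it is locally $\theta^{-1}(\n_{-1})$ for an adapted
$\theta$. Indeed, take a frame made of iterated brackets of sections of $D$. Its graded structure
functions lie in one orbit of $\prod_i\mathrm{GL}(\n_{-i})$, and a local section of the orbit map
makes them equal to those of $\n$. In this construction a finite jet of $\theta$ depends only on a
finite jet of $D$. Two adapted coframes of $D$ differ by a function with values in the group $F$
of filtered linear maps of $\n$ whose degree zero part is an automorphism. Its Lie algebra is
$\mathfrak f=\n_0\oplus\mathfrak{gl}(\n)_{>0}$.

Let $\theta_0$ be the Maurer--Cartan form of $N$, and let $\cP$ be the algebra of polynomials on
$N$, graded by the dilations. Using a left-invariant frame $X_a$ with dual coframe $e^a$, we
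identify polynomial $\n$-valued $q$-forms with $C^q=\cP\otimes\Lambda^q\n^*\otimes\n$. In
particular, $C^0$ is the space of polynomial vector fields. We say that $p\otimes c$ has
\emph{degree} $\deg c$ and \emph{weight} $\deg p+\deg c$, and a lower index on these spaces denotes
the weight. The differential
\[
\dd=d+[\theta_0,\cdot\,]=\partial+\sum_a e^a\wedge X_a
\]
preserves the weight. Here $\partial$ is the Chevalley--Eilenberg differential. Put
$F^1=\cP\otimes\mathfrak f$, and let $F^2\subset C^2$ be the part of positive degree. Then
$\dd F^1\subset F^2$, so we get a complex
\begin{equation}\label{eq:complex}
E\colon\quad C^0\longrightarrow C^1/F^1\longrightarrow C^2/F^2 .
\end{equation}
The kernel of the first map is $\hat\n$. The middle cohomology $H=\bigoplus H_k$ consists of the
solutions of the linearized equation~\eqref{eq:str} modulo the trivial ones. We call it the space
of \emph{infinitesimal moduli}.

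The graded Lie algebra $\fL=C^0\oplus F^1$ of infinitesimal changes of coordinates and of coframe
acts on $\n$-valued 1-forms by $(Y,f)\cdot\vartheta=L_Y\vartheta+f\vartheta$. We have
$\fL\cdot\theta_0=\dd C^0+F^1$, and the stabilizer $\g\subset\fL$ of $\theta_0$ is a copy of
$\hat\n$. We use the same letters for the completions by weight.

\begin{lemma}\label{lem:nonflat}
Let $\theta=\theta_0+\e_k+\e_{k+1}+\cdots$, $k\ge1$, be the expansion by weight of an adapted
coframe at $0\in N$. If its distribution is flat, then $\e_k\in\fL_k\cdot\theta_0$.
\end{lemma}

\begin{proof}
Write $\theta=g\,\varphi^*\theta_0$, where $\varphi(0)=0$ and $g$ takes values in $F$. For both
distributions, the lowest weight in the Taylor series of a function is the least number of
horizontal derivatives which make it non-zero at $0$. Hence $(\varphi,g)$ preserves the weight
filtration, and its part of weight zero fixes $\theta_0$. Removing this part we get
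$\theta=\exp(\ell)\theta_0$ formally, with $\ell\in\fL_{>0}$. If the lowest term $\ell_j$ has
$j<k$, then $\ell_j\cdot\theta_0=0$, and we replace $\exp(\ell)$ by $\exp(\ell)\exp(-\ell_j)$.
After finitely many steps $\e_k=\ell_k\cdot\theta_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Infinitesimal moduli}\label{sec:inf}

\begin{lemma}\label{lem:wave}
Let $\n$ be rigid and let $k$ be large. Suppose that the coefficients of $\e\in C^1_k\otimes\C$
are polynomials in $\xi$, and that its part of degree zero is $\xi^k\e_0$. If
$\e\in(\fL_k\cdot\theta_0)\otimes\C$, then $\e_0$ satisfies~\eqref{eq:ext}.
\end{lemma}

\begin{proof}
Let $\e\equiv\dd Y$ modulo $F^1$. Right-invariant vector fields act on the coefficients and commute
with $\dd$. Those from $\n_\xi$ annihilate $\e$, so they send $Y$ into $\hat\n^\C_{\ge k-s}=0$.
Thus the coefficients of $Y$ are polynomials in $\xi$, and the part of $\dd Y$ of degree zero takes
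values in $\xi\otimes\n_{-1}^\C$.
\end{proof}

\begin{theorem}\label{th:inf}
A rigid algebra $\n$ satisfies {\rm(W)} if and only if $\dim H<\infty$.
\end{theorem}

\begin{proof}
Suppose that $\rho_\xi$ is not surjective. Take a map $\e_0$ of degree zero which is a derivation
on $\n_\xi$ and violates~\eqref{eq:ext}. Since $\partial\e_0$ vanishes on $\n_\xi$, we have
$\partial\e_0=-\xi\wedge\e_{-1}$ with $\e_{-1}$ of degree $-1$. Then $\xi\wedge\partial\e_{-1}=0$,
so $\partial\e_{-1}=-\xi\wedge\e_{-2}$, and so on. The finite sum
\[
\sum_{j\ge0}\frac{\xi^{k+j}}{(k+j)!}\,\e_{-j}
\]
is a cocycle of weight $k$ in $E\otimes\C$. By Lemma~\ref{lem:wave}, $H_k\ne0$ for all large $k$.

Now assume (W). For a graded ideal $\fa\subset[\n,\n]$, let $E(\fa)$ be the subcomplex whose
coefficients are polynomials on $N/\exp\fa$, and let $H(\fa)$ be its middle cohomology. We prove
that $\dim H(\fa)<\infty$ by descending induction on $\dim\fa$.

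For $\fa=[\n,\n]$ the complex has constant coefficients on the vector space $\n_{-1}$. Its graded
dual is a complex of free modules of finite rank over $S(\n_{-1})$. It suffices to show that the
fiber at every complex $\xi\ne0$ is exact in the middle, since the homology is then supported at
the origin. The fiber is dual to the complex with differential $\dd_\xi=\partial+\xi\wedge$. A
cocycle there is a sum $\e=\sum_{j\le0}\e_j$ of maps of degree $j$, taken modulo $\n_0^\C$, with
\[
\partial\e_j+\xi\wedge\e_{j-1}=0\qquad(j\le0).
\]
Thus $\e_0$ is a derivation on $\n_\xi$. By (W) we may assume $\e_0=\xi\otimes Y_{-1}$, and
subtracting $\dd_\xi Y_{-1}$ we get $\e_0=0$. Then $\xi\wedge\e_{-1}=0$, so
$\e_{-1}=\xi\otimes Y_{-2}$, and we subtract $\dd_\xi Y_{-2}$. Continuing, we reach $\e=0$.

For the induction step let $\fa=\fb\oplus\R z$, where $\fb$ is graded, $z$ is homogeneous and
$[\n,\fa]\subset\fb$. Differentiation along $z$ gives an exact sequence of complexes
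\[
0\longrightarrow E(\fa)\longrightarrow E(\fb)\stackrel{z}{\longrightarrow}E(\fb)\longrightarrow0 .
\]
Hence the kernel of $z$ on $H(\fb)$ is finite-dimensional. The algebra $\n/\fb$ acts by
right-invariant fields on the graded dual $\mathcal M$ of $H(\fb)$, and
$\dim\mathcal M/z\mathcal M<\infty$. By the graded Nakayama lemma, $\mathcal M$ is finitely
generated over $\R[z]$. As in Tanaka's finiteness theorem, we now use that $z$ lies in $[\n,\n]$.
It is central modulo $\fb$, so on the finite-dimensional $\R(z)$-space
$\R(z)\otimes_{\R[z]}\mathcal M$ the scalar $z$ is a sum of commutators of linear maps. Taking
the trace, we see that this space is zero. Thus $\mathcal M$ is a finitely generated torsion
$\R[z]$-module, and $\dim\mathcal M<\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite determination}\label{sec:main}

\begin{theorem}\label{th:main}
Let $\n$ be a rigid algebra of any step that satisfies {\rm(W)}. Then there are integers $k,r$ with
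the following properties.
\begin{enumerate}
\item Every smooth germ of type $\n$ is equivalent to a real analytic one.
\item To each germ one can assign a point $c\in\R^r$, computed from its $k$-jet, so that germs with
the same $c$ are equivalent.
\end{enumerate}
In particular, $\n$ is finitely determined.
\end{theorem}

The proof combines a formal normal form in the manner of Chern and Moser~\cite{CM} with the
Gelfand--Kazhdan form on formal frames~\cite{GK}. This yields closed structure equations, to which
Cartan's classical argument applies, as in~\cite{Br}.

\begin{proof}
For every $j\in\mathbb Z$ fix complements
\[
\fL_j=\g_j\oplus\mathfrak u_j,\qquad C^1_j=\fL_j\cdot\theta_0\oplus\cN_j,
\]
and let $\pi$ be the projection onto $\fL\cdot\theta_0$ along $\cN$. A \emph{frame} $p$ at $x\in M$
is the infinite jet of a diffeomorphism germ $\varphi\colon(N,0)\to(M,x)$ together with that of an
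adapted coframe $\theta$. Put $\varphi^*\theta=\theta_0+\e(p)$. The frame is \emph{normal} if
$\e(p)\in\prod_{j\ge1}\cN_j$.

\emph{Step 1: existence of normal frames.} Identify $N$ with $\n$ by the exponential map, and let
$\varphi(y)$ be the time one image of $x$ under the flow of $\theta^{-1}(y)$. For the Euclidean
radial field $R$ the form $\vartheta=\varphi^*\theta$ satisfies $\vartheta(R)=y$. So
by~\eqref{eq:str}
\[
L_R\vartheta=dy-[y,\vartheta]+\tau(y,\vartheta).
\]
The form $\theta_0$ satisfies the same equation with $\tau=0$, whence
$(L_R+\ad y)\e=\tau(y,\theta_0+\e)$. The operator on the left preserves the weight. It is injective,
since $L_R$ multiplies a form of a given ordinary degree by a positive number and $\ad y$ raises
the ordinary degree. The operator $\tau(y,\cdot)$ raises the weight. Therefore $\e$ has positive
weight.

Acting by $\exp(u_j)$, $u_j\in\mathfrak u_j$, adds $u_j\cdot\theta_0$ to $\e_j$ and does not change
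the lower terms. So there is a unique choice of $u_1,u_2,\dots$, applied in this order, that makes
the frame normal. We obtain normal frames $p_x$ whose Taylor coefficients are smooth in $x$.

\emph{Step 2: the normal form has finitely many free terms.} Equation~\eqref{eq:str} reads
\[
\dd\e+\tfrac12[\e,\e]=\tau(\theta_0+\e,\theta_0+\e),\qquad \tau\in F^2 .
\]
Both $\e$ and $\tau$ have positive weight. Thus $\dd\e_j-\tau_j$ is a universal polynomial in the
$\e_i,\tau_i$ with $i<j$. By induction $\tau_j$ is a polynomial in $\e_1,\dots,\e_j$, and the class
of $\dd\e_j$ modulo $F^2$ is a polynomial in $\e_1,\dots,\e_{j-1}$.

By Theorem~\ref{th:inf} there is $j_0$ such that $H_j=0$ for $j>j_0$. For such $j$ the map
$\dd\colon\cN_j\to C^2/F^2$ is injective, and we apply a left inverse. Consequently, for normal
frames, \emph{every $\e_j$ is a universal polynomial in $c=(\e_1,\dots,\e_{j_0})\in\R^r$.} The
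vector $c(p_x)$ is computed from a jet of $D$ of a fixed finite order.

\emph{Step 3: structure equations.} Let $P$ be a small neighborhood of $(x_0,0)$ in
$M\times\g_{\ge0}$. To $(x,a)$ assign the normalization of the frame obtained from $p_x$ by the
action of $\exp a$. This makes sense because $\exp a$ preserves $\theta_0$ and the weight
filtration. A frame is a formal isomorphism of $N\times F$ with the bundle of adapted coframes.
Hence the logarithmic derivative of our family is an $\fL$-valued 1-form $\Omega$ on $P$. It
satisfies the Maurer--Cartan equation and
\begin{equation}\label{eq:de}
d_P\,\e=\Omega\cdot(\theta_0+\e).
\end{equation}
The value at $0$ of the vector field part of $\Omega$ is the velocity of the base point, read in the
chart $\varphi$.

Let $\varpi$ be the $\g$-component of $\Omega$. Applying $\pi$ to~\eqref{eq:de} gives
\begin{equation}\label{eq:rec}
\Omega_j\cdot\theta_0=-\pi\sum_{i\ge1}\Omega_{j-i}\cdot\e_i .
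\end{equation}
The sum is finite, and the action on $\theta_0$ is injective on $\mathfrak u_j$. So~\eqref{eq:rec}
expresses each $\Omega_j$ linearly in $\varpi$, with coefficients polynomial in $c$.

At $(x_0,0)$ we have $\varpi(0,\dot a)=\dot a$, because the normalization contributes only terms in
$\mathfrak u$. If $\varpi(v)=0$, then $\Omega(v)=0$, so $v$ is of the form $(0,\dot a)$, and $v=0$.
Since $\dim P=\dim\g$, the form $\varpi$ is a coframe, after shrinking $P$. The Maurer--Cartan
equation and~\eqref{eq:de} become
\begin{equation}\label{eq:closed}
d\varpi(u,v)=A(c)(\varpi u,\varpi v),\qquad dc=B(c)\varpi,
\end{equation}
where $A$ and $B$ are polynomial maps depending only on $\n$ and the fixed complements.

By~\eqref{eq:rec}, $\varpi(v)\in\g_{\ge l}$ implies $\Omega(v)\in\fL_{\ge l}$. Counting dimensions, we
find that $\varpi^{-1}(\g_{\ge0})$ is the vertical bundle of $P\to M$, and that
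$\varpi^{-1}(\g_{\ge-1})$ is the preimage of $D$. Thus $\varpi$ determines $D$.

\emph{Step 4: integration.} For small $y\in\g$ let $\psi(y)$ be the time one image of $(x_0,0)$ under
the flow of $\varpi^{-1}(y)$. Fix $v\in\g$, and put $c(t)=c(\psi(ty))$ and
$w(t)=t\,(\psi^*\varpi)_{ty}(v)$. By~\eqref{eq:closed},
\[
\dot c=B(c)y,\qquad \dot w=v+A(c)(y,w),\qquad c(0)=c(p_{x_0}),\quad w(0)=0 .
\]
This is a polynomial system of ordinary differential equations with parameters $y,v$. Hence
$\psi^*\varpi$ is real analytic and depends only on $c(p_{x_0})$. Restricting
$\varpi^{-1}(\g_{\ge-1})$ to the transversal $\psi(\g_{<0})$ gives an analytic germ, equivalent to
$D$, which depends only on $c(p_{x_0})$.
\end{proof}

\begin{corollary}\label{cor:uc}
Let $\n$ be as in Theorem~\ref{th:main}. A distribution of type $\n$ on a connected manifold that
agrees with the flat one to order $k$ at a single point is flat everywhere.
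\end{corollary}

\begin{proof}
By Theorem~\ref{th:main} and Lemma~\ref{lem:nonflat}, the germ at $x$ is flat if and only if
$c(p_x)=0$. So the set of such points is both open and closed, and it is non-empty.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Digression: elements of rank two}\label{sec:two}

From now on $\n$ has step 2. We write $V=\n_{-1}$, $Z=\n_{-2}$, and $(m,n)=(\dim Z,\dim V)$ for the
bi-dimensions. In exponential coordinates $\theta_0=(dx,\,dz-\frac12[x,dx])$. The \emph{rank} of
$a\in V^\C$ is the rank of $\ad_a$.

\begin{proposition}\label{prop:two}
Let $\n$ be rigid. If $V^\C$ contains an element of rank two, then {\rm(W)} fails. If $V$ contains
one, then there are non-flat distributions of type $\n$ which agree with the flat one to any
prescribed order, so $\n$ is not finitely determined.
\end{proposition}

\begin{proof}
We work over $\C$ or $\R$ respectively. There are independent covectors $\lambda,\xi$ such that the
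space
\[
\mathcal A=\{b:\ \ad_b=\lambda\otimes p(b)+\xi\otimes q(b)\ \text{for some}\ p(b),q(b)\in Z\}
\]
is non-zero. By rigidity, $p(b)$ and $q(b)$ are independent for every non-zero complex
$b\in\mathcal A$. So $[b,b]=0$ gives $\lambda(b)=\xi(b)=0$. Moreover $p$ is injective, and
$q(\mathcal A)\not\subset p(\mathcal A)$, since otherwise $p^{-1}q$ would have a complex eigenvector.
Choose $a\in\mathcal A$ with $q(a)\notin p(\mathcal A)$.

The map $\e_0=\lambda\otimes a$ is a derivation on $\n_\xi$. The map $\e_0+\xi\otimes b$ is a
derivation of $\n$ exactly when $\xi\wedge(\ad_b-\lambda\otimes q(a))=0$. This would give
$b\in\mathcal A$ and $p(b)=q(a)$. Hence~\eqref{eq:ext} fails.

In the real case take any function $f$ of one variable, and put
\[
\theta=\theta_0+\bigl(f'(\xi)\,a+f(\xi)\,q(a)\bigr)\,d\lambda .
\]
Then $d\theta+\frac12[\theta,\theta]=f''(\xi)\,a\,d\xi\wedge d\lambda$, so $\theta$ is adapted. For
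$f(\xi)=\xi^{k+1}$ with large $k$ it is not flat, by Lemmas~\ref{lem:nonflat} and~\ref{lem:wave}.
\end{proof}

\begin{corollary}\label{cor:three}
No rigid algebra with $m=3$ satisfies {\rm(W)}. If $n$ is not divisible by $4$, no such algebra is
finitely determined.
\end{corollary}

\begin{proof}
The form $\zeta([\cdot,\cdot])$ is degenerate for some non-zero $\zeta\in(Z^\C)^*$, and a non-zero
vector in its kernel has rank two. If $n$ is odd, or if the Pfaffian has odd degree, then $\zeta$
can be chosen real.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Distributions of pseudo $H$-type}\label{sec:H}

Let $V$ and $Z$ carry non-degenerate scalar products, and define skew-symmetric operators $J_z$ by
$\la J_zx,y\ra=\la z,[x,y]\ra$. The algebra is of \emph{pseudo $H$-type} if
$J_z^2=-\la z,z\ra\Id$. It is rigid for $m\ge3$, and $n\ge8$ for $m\ge4$, see~\cite[Section~3 and
Table~1]{GKMV}. For $z\ne0$ the rank of $J_z$ on any Clifford module is at least half of the
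dimension, because $J_zJ_w+J_wJ_z=\Id$ for a suitable $w$.

\begin{theorem}\label{th:H}
A pseudo $H$-type algebra with $m\ge3$ satisfies {\rm(W)} if and only if $m\ge5$. Consequently, every
distribution of pseudo $H$-type and of corank at least five is locally real analytic and is
determined by a finite jet at a point.
\end{theorem}

\begin{proof}
We complexify and identify $V$ with $V^*$. If $z_1,\dots,z_l$ is a basis of a maximal isotropic
subspace of $Z$, then the non-zero vectors $J_{z_1}\cdots J_{z_l}x$ have rank at most $m-l$. This
number equals two for $m=3,4$, and Proposition~\ref{prop:two} applies.

Let $m\ge5$. Extend a given derivation of $\n_\xi$ to a pair of linear maps $A\in\End V$,
$B\in\End Z$. Then
\begin{equation}\label{eq:defect}
\la z,[Ax,y]+[x,Ay]-B[x,y]\ra=(\xi\wedge h_z)(x,y),
\end{equation}
where $h_z\in V$ is linear in $z$. Let $z\ne0$ lie on the cone $Q=\{\la z,z\ra=0\}$, and replace
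$x,y$ by $J_zx,J_zy$. The terms with $A$ vanish, as $J_z^2=0$. Since $J_zJ_wJ_z=-2\la z,w\ra J_z$, we
get
\[
-2\la z,Bz\ra\,\la J_zx,y\ra=(J_z\xi\wedge J_zh_z)(x,y).
\]
The right side has rank at most $2$, and $J_z$ has rank at least $4$. So both sides are zero.

The set $I=\{z:J_z\xi=0\}$ is an isotropic subspace. Its codimension in $Q$ is at least
$m-1-\lfloor m/2\rfloor\ge2$. On $Q\setminus I$ we have $J_zh_z=c(z)J_z\xi$, where $c$ is regular
and homogeneous of degree one. The cone $Q$ is a normal variety, so $c$ extends to $Q$ and is the
restriction of a linear function. Replacing $h_z$ by $h_z-c(z)\xi$ does not
change~\eqref{eq:defect}. After that the quadratic map $J_zh_z$ vanishes on $Q$. Thus
$J_zh_z=-\la z,z\ra b$ for a fixed $b\in V$, that is, $h_z=J_zb$. Now~\eqref{eq:defect} says that
$(A-\xi\otimes b,B)$ is a derivation of $\n^\C$. It extends the given one.
\end{proof}

For the signatures $(1,2)$, $(2,1)$ and $(2,2)$ of the center the elements of rank two are real. So
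the bound $m\ge5$ is sharp for finite determination as well.

Finite determination cannot be improved to flatness. The next examples are obtained by symmetry
reduction, an idea used in~\cite{CS} to construct special symplectic connections. Algebras
satisfying the hypothesis exist for every $m\ge7$ and every signature of $Z$.

\begin{proposition}\label{prop:curved}
Let $\tilde\n=(Z\oplus\R z_0)\oplus V$ be of pseudo $H$-type, where $z_0\perp Z$ and $m=\dim Z\ge7$.
Suppose that $V=V_1\oplus V_2$ is an orthogonal sum of non-zero Clifford submodules. Then there is
a non-flat distribution whose type is the pseudo $H$-type algebra $\n=\tilde\n/\R z_0$.
\end{proposition}

\begin{proof}
Write the bracket of $\tilde\n$ as $[x,y]+\omega(x,y)z_0$, and fix a non-zero $Y\in V_1$. The
right-invariant field of $Y+z_0$ preserves the horizontal distribution of $\tilde N$. Its vertical
part is $\nu=(1+\omega(Y,x))z_0+[Y,x]$. The distribution descends to the local space of orbits,
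where its symbol is $\tilde\n/\R\nu$. For small $x$ this is isomorphic to $\n$, because the spin
group acts on $\tilde\n$ by automorphisms and moves $\R z_0$ to any nearby line. On the slice where
the $z_0$-coordinate vanishes, the quotient distribution is the kernel of
\[
dz-\tfrac12[x,dx]+\frac{\omega(x,dx)}{2(1+\omega(Y,x))}\,[Y,x].
\]
This form and $dx$ make a coframe, which becomes adapted after a transformation with values in
$\mathrm{GL}(V)\times\mathrm{GL}(Z)$ equal to the identity at $0$.

Suppose that the distribution is flat. Take the $\Hom(V,Z)$-component in Lemma~\ref{lem:nonflat}.
It gives a vector field of weight one, with $V$-part $W(x,x)+Cz$ and $Z$-part $v(x)+L(x)z$, such that
\[
\tfrac12\omega(x,X)[Y,x]=\partial_Xv+L(X)z+\tfrac12L(x)[x,X]+[X,W(x,x)+Cz]
\]
for all $X\in V$. Here $W$ is symmetric bilinear and $v$ is cubic. Hence $L(X)z=[Cz,X]$ and
\[
\partial_Xv=[\Gamma(x,X),x]+[W(x,x),X],\qquad
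2\Gamma(x,X)=\omega(x,X)Y-C[x,X].
\]
Note that $\Gamma(V_1,V_2)=0$. For $u\in V_1$ and $x,y\in V_2$, the equality
$\partial_u\partial_yv=\partial_y\partial_uv$ at the point $x$ reads
\[
[2W(x,y)-\Gamma(x,y),u]=[2W(x,u),y].
\]
Let $\Phi_x(y)$ be the $V_1$-component of $2W(x,y)-\Gamma(x,y)$. The last identity means that
$J_z\Phi_x=\Phi'_xJ_z$ for all $z\in Z$ and some linear map $\Phi'_x$. So $\Phi_x\colon V_2\to V_1$
commutes with the even Clifford algebra $\Cl^0(Z)$.

Now complexify. Choose irreducible $\Cl(Z\oplus\C z_0)$-submodules $S,S'\subset V_2$ which are dual
under the scalar product. Their dimension is $2^{\lfloor(m+1)/2\rfloor}\ge16$, and each has two
irreducible $\Cl^0(Z)$-summands. Choose a linear function $\mu$ on $V_1$ with $\mu(Y)\ne0$ which
factors through an irreducible $\Cl^0(Z)$-module, and extend it by zero to $V_2$. By Schur's lemma,
the pairings $\mu\Phi_x(y)$ and $\mu\Phi_y(x)$ on $S\times S'$ have rank at most $2$. Their
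difference is $-2\mu\Gamma(x,y)=\la J_\zeta x,y\ra$, where $\zeta$ has a non-zero $z_0$-component.
This pairing has rank at least $8$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generic 2-step algebras}\label{sec:gen}

A property is \emph{generic} if it holds on a non-empty Zariski open set of brackets
$\omega\in\Hom(\Lambda^2V,Z)$. The dimension counts below are done over $\C$, which is enough since
real brackets are Zariski dense. The bound $m\ge4$ in the next two theorems is sharp by
Corollary~\ref{cor:three}. We have not optimized the bounds on $n$.

\begin{theorem}\label{th:gen}
For $m\ge4$ and $n\ge\max\{62,m+7\}$, a generic algebra of bi-dimensions $(m,n)$ is rigid and
satisfies {\rm(W)}. Hence it is finitely determined.
\end{theorem}

\begin{proof}
For a hyperplane $U\subset V$ and $A\colon U\to V$ put $A^\wedge(x\wedge y)=Ax\wedge y+x\wedge Ay$.
We show that for generic $\omega$ and for all $U$ the equation
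\begin{equation}\label{eq:der}
\omega\circ A^\wedge=B\circ\omega\quad\text{on }\Lambda^2U
\end{equation}
has only the solutions $(A,B)=(t,2t)$, $t\in\C$. This gives (W). It also excludes derivations
$\xi\otimes a\ne0$, and so gives rigidity.

Subtracting $(t,2t)$, we may assume that $r=\operatorname{rank}A$ is minimal among the ranks of the
maps $A-t$. Generically $\omega(\Lambda^2U)=Z$ for all $U$, since $\binom{n-1}2>n+m-2$. So $r=0$
implies $B=0$.

Let $r\ge1$, and let $R$ be a lower bound for the ranks of all the maps $(A-t)^\wedge$. Bringing $B$
to triangular form, we see that~\eqref{eq:der} imposes at least $mR$ independent linear conditions
on $\omega$. The triples $(U,A,B)$ depend on $d+m^2$ parameters, where $d=n-1+r(2n-1-r)$. So it is
enough to prove $m(R-m)>d$. We will find $R\ge n-3$ with $4R-d>16$. This suffices, because
$m(R-m)\ge4(R-4)$ for $4\le m\le R-4$.

Suppose that $r\le n/3$, and put $\kappa=\dim\ker A=n-1-r$. The image of $A^\wedge$ contains
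$A(U)\wedge\ker A$, of dimension at least $r\kappa-\binom{r+1}2$. For $t\ne0$ the map $(A-t)^\wedge$ is
injective on $\Lambda^2\ker A$, and $\binom\kappa2\ge r\kappa-\binom{r+1}2$. So we can take
\[
R=\tfrac12r(2n-3r-3),\qquad 4R-d=r(2n-5r-5)-n+1 .
\]
Both expressions are concave in $r$, and the required bounds hold at $r=1$ and $r=n/3$.

Suppose that $r>n/3$. Extend $A-t$ to an endomorphism of $V$. It has at most $n-r$ Jordan blocks for
each eigenvalue. Two blocks of sizes $d_i,d_j$ with opposite eigenvalues contribute
$\min\{d_i,d_j\}$ to the dimension of the kernel on $\Lambda^2V$. The exterior square of a nilpotent
block contributes $\lfloor d_i/2\rfloor$, and there are no other contributions. So this kernel has
dimension at most $\frac12n(n-r)$, and we can take
\[
R=\tbinom{n-1}2-\tfrac12n(n-r)=\tfrac12(nr-3n+2),\qquad 4R-d=r^2+r-7n+5 .
\]
For $n\ge62$ the required bounds hold again.
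\end{proof}

For even $n$ the finite-dimensional family reduces to a point.

\begin{theorem}\label{th:Darboux}
Let $m\ge4$, and let $n\ge2m+16$ be even. If $\n$ is a generic algebra of bi-dimensions $(m,n)$, then
every distribution of type $\n$ is flat.
\end{theorem}

For $T\in\Lambda^2V^*\otimes V$ and $\alpha\in V^*\otimes\End Z$ put
\[
\cT_\omega(T,\alpha)(x,y,w)=\sum_{\rm cyclic}\bigl(\omega(T(x,y),w)-\alpha_w\,\omega(x,y)\bigr).
\]
Every pair $\sigma\in V^*$, $C\in\Hom(Z,V)$ gives a \emph{trivial} element of $\ker\cT_\omega$:
\[
T(x,y)=\sigma(x)y-\sigma(y)x+C\omega(x,y),\qquad \alpha_wz=2\sigma(w)z+\omega(Cz,w).
\]

\begin{lemma}\label{lem:gen}
For $m,n$ as in Theorem~\ref{th:Darboux}, a generic $\omega=(\omega^1,\dots,\omega^m)$ has the
following properties.
\begin{enumerate}
\item All elements of $\ker\cT_\omega$ are trivial.
\item On a generic hyperplane $U$, a relation $\sum\beta_a\wedge\omega^a=0$ with $\beta_a\in U^*$
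forces all $\beta_a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=2k$, so $k\ge m+8\ge12$. Write $V=\bigoplus_{i\in\mathbb Z/k}V_i$, where $V_i$ is a plane with
an area form $\pi_i$. Put $\omega_0=\sum\pi_i\otimes z_i$ with generic $z_i\in Z$. Property (2) is
open. It holds for $\omega_0$ and $U\supset\bigoplus_{i\ne0}V_i$, as one sees by evaluating the
relation on $V_i\times V_i\times(V_j\cap U)$ for $i\ne0,j$. We turn to (1).

We will use the following fact twice.
\begin{itemize}
\item[$(*)$] If $\beta\in\End Z$ and $\beta z_i\in\spn\{z_i,z_j\}$ for $m+2$ indices $i\ne j$, then
$\beta$ is the sum of a scalar and a map into $\C z_j$.
\end{itemize}
Indeed, take $m$ of these vectors as a basis. After subtracting a map into $\C z_j$, the map
$\beta$ is diagonal. Let $u,t,t'$ be the coordinate vectors of $z_j$ and of the two remaining vectors.
The diagonal of $\beta$ lies in $\spn\{\mathbf 1,u/t\}\cap\spn\{\mathbf 1,u/t'\}=\C\mathbf 1$, where
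division is by coordinates.

\emph{The kernel at $\omega_0$.} For $w\in V_j$, $j\ne i$, let $A^i_w\in\End V_i$ be the
$V_i$-component of $T(w,\cdot)|_{V_i}$. For $x\in V_i$, $y\in V_j$, $w\in V_l$ with distinct indices,
the value of $\cT_{\omega_0}(T,\alpha)$ is
\begin{equation}\label{eq:ijl}
\pi_l(T(x,y),w)z_l+\pi_i(T(y,w),x)z_i+\pi_j(T(w,x),y)z_j .
\end{equation}
For $x,y\in V_i$ with $\pi_i(x,y)=1$ and $w\in V_j$ it is
\begin{equation}\label{eq:iij}
\pi_j(T(x,y),w)z_j+(\tr A^i_w)z_i-\alpha_wz_i .
\end{equation}
By~\eqref{eq:iij} and $(*)$, the $\alpha$-part of an element of the kernel is that of a trivial
element, with uniquely determined $\sigma$ and $C$. So $\ker\cT_{\omega_0}$ is the direct sum of the
trivial elements, of dimension $n+mn$, and the space $K$ of pairs $(T,0)$ with
\[
T(V_i,V_j)\subset V_i+V_j\ \text{ for all }i,j,\qquad \tr A^i_w=0 .
\]

\emph{Perturbation.} Suppose that (1) is not generic. Then $\dim\ker\cT_\omega>n+mn$ for every
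$\omega$. Fix a complement to the trivial elements of $\omega_0$ that contains $K$. For any
$\omega_1$ and $t\ne0$, it contains a unit vector annihilated by $\cT_{\omega_0}+t\cT_{\omega_1}$.
Letting $t\to0$, we find a non-zero $(T,0)\in K$ with
\begin{equation}\label{eq:obs}
\cT_{\omega_1}(T,0)=\cT_{\omega_0}(T',\alpha')\quad\text{for some }T',\alpha' .
\end{equation}

Join $i,j\in\mathbb Z/k$ by an edge if $i-j\in\{\pm1,\pm3\}$. This graph has no triangles. After
removal of a vertex and its four neighbors, it is connected and has at least two independent
cycles. Let $\omega_1=P_{ij}\otimes\nu_{ij}$ on $V_i\times V_j$ for each edge, with a generic pairing
$P_{ij}$ and a generic $\nu_{ij}\in Z$, and let all the other blocks of $\omega_1$ vanish.
By~\eqref{eq:ijl} and~\eqref{eq:obs}, for $x\in V_i$, $y\in V_j$, $w\in V_l$ with distinct indices
\begin{equation}\label{eq:span}
\cT_{\omega_1}(T,0)(x,y,w)\in\spn\{z_i,z_j,z_l\}.
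\end{equation}

First let $ij$ be an edge, and let $l$ be adjacent to neither end. As $m\ge4$,
relation~\eqref{eq:span} gives
\[
P_{ij}(A^i_wx,y)+P_{ij}(x,A^j_wy)=0 .
\]
So, for fixed $w$, the operators $A^i_w$ correspond to each other under generic isomorphisms
$\mathfrak{sl}(V_i)\to\mathfrak{sl}(V_j)$. Two generic automorphisms of $\mathfrak{sl}_2$ have no
common non-zero fixed vector. Going around two independent cycles, we get $A^i_w=0$ whenever $i$ is
not adjacent to $l$.

Next let $j$ and $l$ be neighbors of $i$. Identify $V_j$ and $V_l$ with $V_i^*$ by the pairings, and
put $a_l(x;w,y)=\la A^i_wx,y\ra$ for $x\in V_i$, $w\in V_l\cong V_i^*$, $y\in V_i^*$. Let $\mu_{jl}$ be
a generic linear function vanishing on $z_i,z_j,z_l$, chosen before the $\nu$'s.
Then~\eqref{eq:span} gives
\[
\mu_{jl}(\nu_{ij})\,a_l(x;w,y)=\mu_{jl}(\nu_{il})\,a_j(x;y,w).
\]
Using three neighbors $j,l,p$ in turn, we get $a_l(x;w,y)=\gamma\,a_l(x;y,w)$. The factor $\gamma$
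depends on $\nu_{il}$ through the non-constant ratio $\mu_{jl}(\nu_{il})/\mu_{pl}(\nu_{il})$. Hence
$\gamma^2\ne1$ and $a_l=0$. We have shown that $T(V_i,V_l)=0$ for all $i\ne l$.

Finally, evaluate~\eqref{eq:obs} on $x,y\in V_i$ and $w\in V_j$. By~\eqref{eq:iij},
\[
\omega_1(T(x,y),w)\equiv-\alpha'_wz_i\mod\spn\{z_i,z_j\}.
\]
The left side vanishes for the $k-5\ge m+2$ indices $i$ not adjacent to $j$. By $(*)$, the right side
then lies in $\spn\{z_i,z_j\}$ for all $i$. For an edge $ij$ this gives $P_{ij}(T(x,y),w)=0$. Thus
$T=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Darboux}]
Let $(\eta,\zeta)$ be the $V$- and $Z$-parts of an adapted coframe, and let $\mathcal I$ be the
algebraic ideal of forms generated by the $\zeta^a$. We write $\omega$ and $T$ also for the 2-forms
obtained by substituting $\eta$. Then
\[
d\eta\equiv T\mod\mathcal I,\qquad d\zeta\equiv-\omega+\alpha_\eta\wedge\zeta\mod\mathcal I^2 .
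\]
The identity $d^2\zeta=0$ modulo $\mathcal I$ says that $\cT_\omega(T,\alpha)=0$. By
Lemma~\ref{lem:gen}(1), the pair $(T,\alpha)$ comes from smooth functions $\sigma,C$. Replacing $\eta$
by $\eta+C\zeta$, we arrive at
\[
d\eta=\sigma\wedge\eta+\sum\zeta^a\wedge S_a\eta+R,\qquad d\zeta=-\omega+2\sigma\wedge\zeta+R',
\]
where $\sigma$ is a 1-form, the $S_a$ take values in $\End V$, and $R,R'\in\mathcal I^2$.

Modulo $\mathcal I$, the identity $d^2\eta=0$ reads $d\sigma\wedge\eta\equiv\sum\omega^a\wedge S_a\eta$.
Apply a generic $\lambda\in V^*$ and restrict to $\ker\lambda$. By Lemma~\ref{lem:gen}(2), $\lambda S_a$
is proportional to $\lambda$. So the $S_a$ are scalars, and we absorb them into $\sigma$, changing only
$R'$. Then $d\sigma\wedge\eta\in\mathcal I$, whence $d\sigma\in\mathcal I$.

Write $R=\sum R_{ab}\,\zeta^a\wedge\zeta^b$ with $R_{ab}=-R_{ba}$. Modulo $\mathcal I^2$ the same identity
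gives $d\sigma\wedge\eta\equiv2\sum R_{ab}\,\omega^a\wedge\zeta^b$. The coefficient of $\zeta^b$ shows that
$\sum_a\lambda(R_{ab})\omega^a$ vanishes on $\ker\lambda$. Hence $R=0$. Now $d\sigma\wedge\eta=0$, so
$d\sigma=0$ and locally $\sigma=du$.

Passing to $(e^{-u}\eta,e^{-2u}\zeta)$ we get $\sigma=0$ and $d\eta=0$. Then $d^2\zeta=0$ gives
$\sum R'_{ab}\,\omega^a\wedge\zeta^b\in\mathcal I^2$, so $R'=0$. The coframe satisfies the Maurer--Cartan
equation of $\n$, and the distribution is flat.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
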